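\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Two-sided heat kernel bounds on metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonal of the heat kernel on an arbitrary metric tree without leaves, at all points and all times, up to absolute constants in front of the kernel and in the time variable. Neither symmetry nor a growth condition is assumed. For symmetric trees the bound is explicit in the edge lengths and branching numbers. Under a doubling condition it closes the gap between the upper and lower bounds of Frank and Kova\v{r}\'{\i}k. As applications we give a formula for the spectral dimension and improve an eigenvalue estimate for Schr\"odinger operators.
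\end{abstract}

\keywords{Heat kernel, metric tree, harmonic measure, spectral dimension, eigenvalue estimate}

\maketitle

\section{Introduction}

On many spaces the diagonal of the heat kernel is comparable to the inverse volume of a ball. The theory behind this fact goes back to Grigor'yan and Saloff-Coste and rests on volume doubling and Harnack inequalities; see the survey \cite{Gr}, and \cite{Ch} for a recent version with position-dependent scales. For trees there is also a theory based on effective resistance \cite{Ku,BCK,Cr,BCY}, which gives matching bounds in the strongly recurrent case when the volume growth is uniform. A tree which keeps branching while its edges become longer is typically covered by neither theory. It looks like a line around most of its points, it may be transient, and its volume need not be doubling even if it grows polynomially.

The heat kernel $k(x,y,t)$ of the Laplacian on such metric trees was studied by Frank and Kova\v{r}\'{\i}k \cite{FK}. Let $\Gamma$ be a rooted tree without leaves, let $|x|$ be the distance from $x$ to the root, and let $g_0(r)$ be the number of points with $|x|=r$. Assume that $\Gamma$ is \emph{symmetric}, so that edge lengths and branching numbers depend only on the generation, and that
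\begin{equation}\label{doubling}
g_0(2r)\le C_0\, g_0(r)\qquad\text{for all } r\ge0 .
\end{equation}
Then \cite[Thm.~2.3]{FK} states that
\begin{equation}\label{fk}
\frac{1}{c\sqrt t\ g_0(|x|+\sqrt t)}\ \le\ k(x,x,t)\ \le\ \frac{c\, g_0(|x|)}{\sqrt t\ g_0(|x|+\sqrt t)} .
\end{equation}
The two sides differ by the factor $g_0(|x|)$, which is in general unbounded. Without \eqref{doubling} that paper gives polynomial upper bounds and a bound for homogeneous trees. Related work includes the estimates for random walks on a particular family of symmetric trees in \cite[Sec.~6]{BPS}, and the Faber--Krahn method \cite{Gr,CG}, which identifies decay rates under regularity assumptions on the isoperimetric profile. We are not aware of matching pointwise bounds for the class of trees in \eqref{fk}.

In this paper we close the gap in \eqref{fk} and remove both the doubling condition and the symmetry. Given $L>0$, stop Brownian motion started at $x$ when its distance from the set of vertices is at least $L$. Let $\omega_L(z)$ be the probability that it is stopped at $z$, and let $T_L(z)$ be the mean duration conditioned on this event. Both are computed from time-independent equations on the tree. Put
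\begin{equation}\label{Phi}
\Phi(x,t):=\sup_{L>0}\ \frac1L\sum_z \omega_L(z)^2\,\exp\Big(\frac{T_L(z)-t}{64L^2}\Big).
\end{equation}
Our main result (Theorem~\ref{main}) says that on \emph{every} tree without leaves
$$
\tfrac1{400}\,\Phi(x,400\,t)\ \le\ k(x,x,t)\ \le\ 16\,\Phi(x,t/16)\qquad\text{for all } x\in\Gamma,\ t>0 .
$$
For symmetric trees of any growth we turn this into an explicit formula (Theorem~\ref{symm}). Under \eqref{doubling} no rescaling of time is needed, and we find the factor between $1$ and $g_0(|x|)$ which makes \eqref{fk} sharp (Theorem~\ref{doub}). For instance, if $g_0(r)$ is comparable to $(1+r)^{d-1}$ with $1<d<2$, then $k(x,x,t)$ is comparable to
$$
t^{-d/2}+(1+|x|)^{3-d}\,t^{-(4-d)/2}\qquad\text{for } t\ge(1+|x|)^2 ,
$$
so that neither side of \eqref{fk} is sharp.

The proof has two steps. First we show that on any metric graph $k(x,x,t)$ is determined by the best constant in a mean value inequality for non-negative solutions of $-f''\le\lambda f$. Then we compute this constant on a tree, using that there is a spectral gap away from the long edges. The picture of long unbranched segments as traps in an expanding environment is familiar from random walks on Galton--Watson trees and on graphs with anchored expansion \cite{Pi,Vi}.

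As an application we show that the spectral dimension of a tree equals one plus the correlation dimension of the harmonic measure, whenever the latter exists. An example shows that the upper bound in \eqref{fk} can fail by a power of $t$ on a tree which is bi-Lipschitz equivalent to a symmetric one. We also improve an eigenvalue estimate from \cite{FK}.

\section{Main results}

\subsection{Preliminaries}

Throughout, $\Gamma$ is a connected metric graph in which every ball meets only finitely many edges. Edges may be half-lines. Functions are real-valued, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product in $L_2$. The space $H^1(\Gamma)$ consists of the continuous, edgewise absolutely continuous functions with $u,u'\in L_2(\Gamma)$. Functions of compact support are dense in it. We denote by $H=-\Delta^N_\Gamma$ the self-adjoint operator of the form $\|u'\|^2$ on $H^1(\Gamma)$. It has Kirchhoff conditions at the vertices. The semigroup $e^{-tH}$ preserves positivity, and $k(x,y,t)$ is its kernel. We write $A\lesssim B$ if $A\le CB$ with a constant $C$, and $A\simeq B$ if $A\lesssim B\lesssim A$.

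\begin{definition}
Let $\lambda\ge0$. A \emph{$\lambda$-subsolution} is a function $0\le f\in H^1(\Gamma)$ such that $(f',\varphi')\le\lambda(f,\varphi)$ for all $0\le\varphi\in H^1(\Gamma)$. We denote by $M(x,\lambda)$ the smallest constant $M\ge0$ such that $f(x)^2\le M\|f\|^2$ for all $\lambda$-subsolutions $f$.
\end{definition}

By a \emph{tree} we always mean a metric tree with a root $o$ in which every vertex other than $o$ has at least two forward edges. Vertices of degree two can be erased without changing $H$, so this only excludes leaves other than the root. Let $\V$ be the set of vertices, including $o$, and put
$$
\Omega_L:=\{y\in\Gamma:\ \dist(y,\V)<L\},\qquad L>0 .
$$
For an open connected $\Omega\subset\Gamma$ let $H^1_0(\Omega)$ be the space of functions in $H^1(\Omega)$ which vanish on $\partial\Omega$. Equations in $\Omega$ are understood weakly, with test functions in $H^1_0(\Omega)$.

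\begin{definition}\label{exit}
If $x\in\Omega_L$, let $\Omega$ be the component of $\Omega_L$ containing $x$. For $z\in\partial\Omega$ let $h_z\in H^1(\Omega)$ solve $h_z''=0$ with $h_z(z)=1$ and $h_z=0$ on $\partial\Omega\setminus\{z\}$, and let $w_z\in H^1_0(\Omega)$ solve $-w_z''=h_z$. We put
$$
\omega_L(z):=h_z(x),\qquad T_L(z):=w_z(x)/h_z(x),
$$
and the sum in \eqref{Phi} runs over $z\in\partial\Omega$. If $x\notin\Omega_L$, the sum has the single term $z=x$, with $\omega_L(x)=1$ and $T_L(x)=0$.
\end{definition}

These quantities are well defined by Section~\ref{sec:dec}. Their probabilistic meaning will not be used in the proofs.

In a \emph{symmetric} tree the vertices of generation $l\ge0$ have distance $r_l$ from the root and have $b_l$ forward edges of length $\ell_l=r_{l+1}-r_l$. Here $r_0=0$, $b_0=1$ and $b_l\ge2$ for $l\ge1$. If there is a last generation $N$, then $r_{N+1}=\infty$. We have $g_0(0)=1$ and $g_0(r)=b_0\cdots b_l$ for $r_l<r\le r_{l+1}$, so that
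\begin{equation}\label{jumps}
g_0(s')-g_0(s)=\sum_{s\le r_l<s'}(b_l-1)\,g_0(r_l).
\end{equation}
We also put $R(s,s'):=\int_s^{s'}g_0(y)^{-1}dy$. A symmetric tree has \emph{global dimension} $d\ge1$ if $g_0(r)\simeq(1+r)^{d-1}$.

\subsection{Main results}

We begin with a statement that requires no geometry.

\begin{theorem}\label{general}
Let $\Gamma$ be a metric graph and $0<\theta<1$. Then for all $x\in\Gamma$ and $t>0$
$$
\sup_{\lambda>0}\,e^{-\lambda t}M(x,\lambda)\ \le\ k(x,x,t)\ \le\ (1-\theta)^{-3}\,\sup_{\lambda>0}\,e^{-\theta^2\lambda t}M(x,\lambda).
$$
\end{theorem}

Mean value inequalities are a classical route to heat kernel bounds; see, e.g., \cite{LW,Gr}. The lower bound above is a standard comparison argument. What matters here is that the same quantity also gives an upper bound, at a single point and with no further hypothesis. On a tree it can be evaluated, and this leads to our main theorem.

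\begin{theorem}\label{main}
Let $\Gamma$ be a tree and let $\Phi$ be given by \eqref{Phi}. Then for all $x\in\Gamma$ and $t>0$
$$
\tfrac1{400}\,\Phi(x,400\,t)\ \le\ k(x,x,t)\ \le\ 16\,\Phi(x,t/16).
$$
\end{theorem}

We have not optimized the constants. The term $T_L(z)$ cannot be left out, see Remark~\ref{needT}. We do not treat off-diagonal bounds, and for graphs with leaves or cycles we have no geometric evaluation of $M(x,\lambda)$.

Now let $\Gamma$ be symmetric and fix $r\ge0$ and $L>0$. If $|r-r_l|\ge L$ for all $l$, put $B(r,L):=1/L$. Otherwise let $J$ be the component of $\{s\ge0:\ |s-r_l|<L\text{ for some }l\}$ which contains $r$, and let $a<\rho\le\infty$ be its endpoints. Either $a=0$ and $J=[0,\rho)$, or $a\ge L$ and $J=(a,\rho)$. Let $\Sigma_-$ and $\Sigma_+$ be the sums of $\ell_l^2$ over the intervals $(r_l,r_{l+1})$ contained in $(a,r)$ and in $(r,\rho)$, respectively. With
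\begin{equation}\label{p}
p(0):=1,\qquad p(s):=R(s,r)/R(s,\rho)\quad\text{for } 0<s\le r,
\end{equation}
we define
\begin{align*}
B(r,L):={}&\frac{e^{\Sigma_-/(400L^2)}}{L}\,(1-p(a))^2\\
&+\frac{e^{\Sigma_+/(400L^2)}}{L\,g_0(\rho)}\Big(g_0(a)\,p(a)^2+\sum_{a<r_l<r}(b_l-1)\,g_0(r_l)\,p(r_l)^2\Big).
\end{align*}
The second line is omitted if $\rho=\infty$.

\begin{theorem}\label{symm}
Let $\Gamma$ be a symmetric tree. Then for all $x\in\Gamma$ and $t>0$
$$
\tfrac1{400}\,\sup_{L>0}\,B(|x|,L)\,e^{-6t/L^2}\ \le\ k(x,x,t)\ \le\ 32\,\sup_{L>0}\,B(|x|,L)\,e^{-t/(8000L^2)} .
$$
\end{theorem}

The formula is simplest at the root. If $n=n(L)$ is the first index with $\ell_n\ge2L$, then
\begin{equation}\label{root}
B(0,L)=\frac1{L\,b_0\cdots b_n}\,\exp\Big(\frac1{400L^2}\sum_{l<n}\ell_l^2\Big),
\end{equation}
and $B(0,L)=0$ if there is no such index. For example, let $b_l=2$ for $l\ge1$ and $\ell_l=(l+1)^{1/\alpha-1}$ with $0<\alpha<1$, so that $\log g_0(r)\simeq r^\alpha$ for large $r$. Then \eqref{root} gives $-\log k(o,o,t)\simeq t^{\alpha/(2-\alpha)}$ for large $t$, the rate known for model manifolds of this growth \cite{CG}.

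Under the doubling condition the supremum can be computed. For $\rho>r$ put
$$
W(r,\rho):=1+\sum_{0<r_l<r}(b_l-1)\,g_0(r_l)\Big(\frac{R(r_l,r)}{R(r_l,\rho)}\Big)^2 .
$$

\begin{theorem}\label{doub}
Let $\Gamma$ be a symmetric tree which satisfies \eqref{doubling}. Then for all $x\in\Gamma$ and $t>0$
$$
k(x,x,t)\ \simeq\ \frac{W(|x|,|x|+\sqrt t)}{\sqrt t\ g_0(|x|+\sqrt t)}\,,
$$
with constants which depend only on $C_0$.
\end{theorem}

By \eqref{jumps} we have $1\le W(r,\rho)\le g_0(r)$, and these two bounds give back \eqref{fk}. For polynomial growth there are three regimes. We write $\la x\ra:=1+|x|$.

\begin{corollary}\label{dim}
Let $\Gamma$ be a symmetric tree with global dimension $d$. Then $k(x,x,t)\simeq t^{-1/2}$ for $t\le\la x\ra^2$, and for $t\ge\la x\ra^2$
$$
k(x,x,t)\ \simeq\ t^{-d/2}\times\begin{cases}
1+\la x\ra^{3-d}\,t^{d-2} & \text{if } 1\le d<2,\\[2pt]
1+\la x\ra\,\big/\log^2\!\big(1+\sqrt t/\la x\ra\big) & \text{if } d=2,\\[2pt]
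\la x\ra^{d-1} & \text{if } d>2 .
\end{cases}
$$
\end{corollary}

Thus the upper bound in \eqref{fk} is sharp for $d>2$, while for $1<d\le2$ neither bound is.

The paper is organized as follows. Theorem~\ref{general} is proved in Section~\ref{sec:general}. In Section~\ref{sec:dec} we estimate $M(x,\lambda)$ on a tree, the key result being Proposition~\ref{key}. Theorems~\ref{main}, \ref{symm} and \ref{doub} are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:appl} contains the applications.

\section{Proof of Theorem \ref{general}}\label{sec:general}

Point evaluation is continuous on $H^1(\Gamma)$, and $k(x,x,t)=\|k(x,\cdot,t/2)\|^2$. Let $e(x,\lambda)$ be the diagonal of the kernel of the spectral projection of $H$ onto $[0,\lambda]$. It equals the supremum of $u(x)^2$ over all $u$ in the range of this projection with $\|u\|\le1$. By the spectral theorem
\begin{equation}\label{laplace}
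k(x,x,t)=t\int_0^\infty e^{-\lambda t}\,e(x,\lambda)\,d\lambda .
\end{equation}

\begin{proposition}\label{major}
For $\lambda>0$ and $0<\theta<1$ one has $e(x,\lambda)\le(1-\theta)^{-2}M(x,\lambda/\theta)$.
\end{proposition}

\begin{proof}
We recall Kato's inequality and its proof from \cite{Si}. For $u$ in the domain of $H$ and $s>0$, positivity of the semigroup gives
$$
|u|-e^{-sH}|u|\le|u|-|e^{-sH}u|\le|u-e^{-sH}u| .
$$
We pair this with $\varphi/s$, where $0\le\varphi\in H^1(\Gamma)$, and let $s\to0$. The result is
\begin{equation}\label{kato}
(|u|',\varphi')\le(|Hu|,\varphi).
\end{equation}
Now let $u$ have spectral support in $[0,\lambda]$ and $\|u\|\le1$, and put
$$
f:=\sum_{n=0}^\infty(\theta/\lambda)^n\,|H^nu| .
$$
Since $\|H^nu\|\le\lambda^n$ and $\|(H^nu)'\|\le\lambda^{n+1/2}$, the series converges in $H^1(\Gamma)$, and $\|f\|\le(1-\theta)^{-1}$. Applying \eqref{kato} to each term we get
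$$
(f',\varphi')\le\sum_{n=0}^\infty(\theta/\lambda)^n\,(|H^{n+1}u|,\varphi)\le(\lambda/\theta)\,(f,\varphi).
$$
So $f$ is a $(\lambda/\theta)$-subsolution, and $u(x)^2\le f(x)^2\le(1-\theta)^{-2}M(x,\lambda/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{laplace} we have $k(x,x,t)\le(1-\theta)^{-1}\sup_\lambda e^{-\theta\lambda t}e(x,\lambda)$. Together with Proposition~\ref{major} this is the upper bound.

Let $f$ be a $\lambda$-subsolution and $0\le\varphi\in L_2(\Gamma)$. The function $\varphi_s=e^{-sH}\varphi$ is non-negative, so for $s>0$
$$
\frac d{ds}\,e^{\lambda s}(f,\varphi_s)=e^{\lambda s}\big(\lambda(f,\varphi_s)-(f',\varphi_s')\big)\ge0 .
$$
Hence $e^{-sH}f\ge e^{-\lambda s}f$, and this holds everywhere by continuity. Taking $s=t/2$ we obtain $e^{-\lambda t/2}f(x)\le k(x,x,t)^{1/2}\|f\|$, which is the lower bound.
\end{proof}

\section{Decomposition of a tree at a given scale}\label{sec:dec}

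In this section $\Gamma$ is a tree, $L>0$, and $\Omega$ is a component of $\Omega_L$. The components of $\Omega\setminus\V$ are open intervals of length less than $2L$. Each $z\in\partial\Omega$ is the midpoint of an open interval of length $2L$ which contains no vertex. One half of this interval joins $z$ to a vertex of $\Omega$, and we call it the \emph{inner collar} of $z$. The other half is the \emph{outer collar}. Since $z$ separates $\Gamma$, the outer collar does not meet $\Omega$, and all the collars are pairwise disjoint.

\subsection{The Dirichlet problem}

The first lemma is a local form of the known fact that a tree with bounded edge lengths has a spectral gap \cite{So,KN}. It uses the absence of leaves in an essential way.

\begin{lemma}[Spectral gap]\label{gap}
For all $u\in H^1_0(\Omega)$ one has $\|u\|\le8L\,\|u'\|$.
\end{lemma}

\begin{proof}
We may assume that $u$ has compact support. On each component of $\Omega\setminus\V$ let $s$ be the distance from the endpoint closer to the root, and put $F=1+s/(2L)\in[1,2]$. We integrate $(Fu^2)'$ over these intervals and sum. A vertex $v\neq o$ contributes at most $2u(v)^2$ from its incoming interval and $-u(v)^2$ from each of at least two outgoing ones. The root has only outgoing intervals, and $\partial\Omega$ contributes nothing. So the sum is non-positive, and
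$$
\frac1{2L}\,\|u\|^2\le-2\int_\Omega Fuu'\,dx\le4\,\|u\|\,\|u'\| . \qedhere
$$
\end{proof}

Thus the Dirichlet Laplacian $H_\Omega$ satisfies $H_\Omega\ge1/(64L^2)$. For the rest of this section we assume that
\begin{equation}\label{range}
0\le\lambda\le\frac1{128L^2}\,,\qquad\text{and we put}\qquad\eta:=(1-64\lambda L^2)^{-1}\in[1,2].
\end{equation}
We shall use the following \emph{comparison principle}. If $v\in H^1(\Omega)$ satisfies $-v''\le\lambda v$ in $\Omega$ and $v\le0$ on $\partial\Omega$, then $v\le0$. Indeed, testing with $v_+\in H^1_0(\Omega)$ gives $\|v_+'\|^2\le\lambda\|v_+\|^2$, so $v_+=0$ by Lemma~\ref{gap}.

\begin{lemma}[Poisson operator]\label{poisson}
For $\xi\in\ell_2(\partial\Omega)$ there is a unique solution $P_\lambda\xi\in H^1(\Omega)$ of $-u''=\lambda u$ with $u=\xi$ on $\partial\Omega$. The map $P_\lambda:\ell_2(\partial\Omega)\to H^1(\Omega)$ is bounded and preserves positivity, and
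$$
\|P_\lambda\xi\|\le18\sqrt L\,\|\xi\|_{\ell_2} .
$$
\end{lemma}

\begin{proof}
Uniqueness and positivity follow from the comparison principle. Let $\phi$ decrease linearly from $\xi_z$ to $0$ along the inner collar of each $z$, and let $\phi=0$ elsewhere in $\Omega$. Then $\|\phi\|\le L^{1/2}\|\xi\|_{\ell_2}$ and $\|\phi'\|=L^{-1/2}\|\xi\|_{\ell_2}$. By Lemma~\ref{gap} there is $w\in H^1_0(\Omega)$ with $(w',\varphi')=(\phi',\varphi')$ for all $\varphi\in H^1_0(\Omega)$, and $\|w\|\le8L\|w'\|\le8L\|\phi'\|$. So $P_0\xi=\phi-w$ has norm at most $9\sqrt L\,\|\xi\|_{\ell_2}$. Finally,
\begin{equation}\label{resolvent}
P_\lambda\xi=P_0\xi+\lambda(H_\Omega-\lambda)^{-1}P_0\xi=(1-\lambda H_\Omega^{-1})^{-1}P_0\xi ,
\end{equation}
and the last operator has norm at most $\eta\le2$ in $L_2(\Omega)$.
\end{proof}

Let $h_{z,\lambda}$ be the solution whose boundary values are $1$ at $z$ and $0$ elsewhere. Then $h_{z,0}=h_z$ and $(P_\lambda\xi)(x)=\sum_z\xi_z\,h_{z,\lambda}(x)$. The function $h_{z,\lambda}$ is strictly positive in $\Omega$. Otherwise all its outgoing derivatives at a zero would be non-negative with sum zero, and it would vanish identically.

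Fix $x\in\Omega$ and $z\in\partial\Omega$. For a point $y\notin\V$ inside the path $[x,z]$ let $\Omega^y$ be the component of $\Omega\setminus\{y\}$ containing $x$, and let $u_{y,\lambda}$ be the restriction of $h_{z,\lambda}/h_{z,\lambda}(y)$ to $\Omega^y$.

\begin{lemma}[Dependence on $\lambda$]\label{time}
One has $T_L(z)=\int_{[x,z]}\|u_{y,0}\|^2\,dy$ and
\begin{equation}\label{expT}
\omega_L(z)\,e^{\lambda T_L(z)}\ \le\ h_{z,\lambda}(x)\ \le\ \omega_L(z)\,e^{\eta\lambda T_L(z)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_{y,\lambda}$ solves $-u''=\lambda u$ in $\Omega^y$, equals $1$ at $y$, and vanishes on the rest of $\partial\Omega^y$. As in \eqref{resolvent} we get $u_{y,\lambda}=(1-\lambda H_{\Omega^y}^{-1})^{-1}u_{y,0}$. Since $H_{\Omega^y}\ge1/(64L^2)$, it follows that
$$
\|u_{y,0}\|^2\le(u_{y,0},u_{y,\lambda})\le\eta\,\|u_{y,0}\|^2 .
$$
Let $m_\lambda(y)$ be the derivative of $\log h_{z,\lambda}$ at $y$ in the direction of $z$. It is the outward derivative of $u_{y,\lambda}$ at $y$, so Green's formula in $\Omega^y$ gives
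\begin{equation}\label{green}
m_0(y)-m_\lambda(y)=\lambda\,(u_{y,0},u_{y,\lambda}).
\end{equation}
We integrate along $[x,z]$ and use $h_{z,\lambda}(z)=1$. With $I:=\int_{[x,z]}\|u_{y,0}\|^2dy$ this yields
$$
\lambda I\ \le\ \log\frac{h_{z,\lambda}(x)}{h_z(x)}\ \le\ \eta\lambda I .
$$
By \eqref{resolvent} the right derivative of the middle term at $\lambda=0$ is $(H_\Omega^{-1}h_z)(x)/h_z(x)=T_L(z)$. Since $\eta\to1$ as $\lambda\to0$, we conclude that $I=T_L(z)$.
\end{proof}

\subsection{The mean value constant}

For $x\in\Omega_L$ put
$$
Q_L(x,\lambda):=\sum_{z\in\partial\Omega}h_{z,\lambda}(x)^2,
$$
where $\Omega$ is the component containing $x$. The sum is finite by Lemma~\ref{poisson}. For $x\notin\Omega_L$ put $Q_L(x,\lambda):=1$.

\begin{proposition}\label{key}
For all $x\in\Gamma$ and all $\lambda$ as in \eqref{range},
$$
M(x,\lambda)\le\frac2L\,Q_L(x,\lambda)\qquad\text{and}\qquad M(x,6/L^2)\ge\frac1{326\,L}\,Q_L(x,\lambda).
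$$
\end{proposition}

\begin{proof}
\emph{Upper bound.} If $I$ is a path of length $L$ with endpoint $y$, then $f(y)^2\le L^{-1}\int_If^2+2\int_I|ff'|$. For any $\mu\ge0$ a $\mu$-subsolution satisfies $\|f'\|^2\le\mu\|f\|^2$. Hence
\begin{equation}\label{trivial}
M(x,\mu)\le L^{-1}+2\sqrt\mu ,
\end{equation}
which proves the claim for $x\notin\Omega_L$. Let $x\in\Omega$ and let $f$ be a $\lambda$-subsolution. Summing the same inequality over the inner collars we get
$$
\sum_{z\in\partial\Omega}f(z)^2\le\big(L^{-1}+2\sqrt\lambda\,\big)\|f\|^2\le\frac2L\,\|f\|^2 .
$$
By the comparison principle $f(x)\le\sum_zh_{z,\lambda}(x)f(z)$. The Cauchy--Schwarz inequality now gives the claim.

\emph{Lower bound.} If $x\notin\Omega_L$, let $f(y)=\cos(\pi\dist(x,y)/(2L))$ for $\dist(x,y)<L$ and $f=0$ elsewhere. This is a $6/L^2$-subsolution with $f(x)=1$ and $\|f\|^2=L$.

Let $x\in\Omega$ and put $\xi_z:=h_{z,\lambda}(x)$. We parametrize the two collars of $z$ by $s\in(-L,L)$, with $s<0$ on the inner one. Define $f:=P_\lambda\xi$ in $\Omega$,
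$$
f(s):=\sqrt2\,\xi_z\sin\Big(\frac\pi4+\frac{3\pi s}{4L}\Big),\qquad0\le s\le L,
$$
on the outer collar of $z$, and $f:=0$ elsewhere. Then $0\le f\in H^1(\Gamma)$ and, by Lemma~\ref{poisson},
\begin{equation}\label{test}
f(x)=Q_L(x,\lambda),\qquad\|f\|^2\le(18^2+2)\,L\,Q_L(x,\lambda).
\end{equation}
On an inner collar $f$ is concave and non-negative. Therefore
$$
f'(0-)\le\frac{\xi_z}L\le\frac{3\pi\,\xi_z}{4L}=f'(0+).
$$
Moreover $f'(L-)\le0$. For $0\le\varphi\in H^1(\Gamma)$ of compact support, integration by parts gives
\begin{align*}
(f',\varphi')={}&\lambda\int_\Omega f\varphi\,dx+\frac{9\pi^2}{16L^2}\int_{\Gamma\setminus\Omega}f\varphi\,dx\\
&+\sum_{z\in\partial\Omega}\Big(\big(f'(0-)-f'(0+)\big)\varphi(0)+f'(L-)\varphi(L)\Big)\ \le\ \frac6{L^2}\,(f,\varphi).
\end{align*}
So $f$ is a $6/L^2$-subsolution, and the claim follows from \eqref{test}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

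We combine Proposition~\ref{key} with Theorem~\ref{general} for $\theta=1/2$. For every $0<\kappa\le1/128$ this gives
\begin{equation}\label{master}
\frac1{326}\,\sup_{L>0}\frac{Q_L\big(x,\frac1{128L^2}\big)}{L}\,e^{-6t/L^2}\ \le\ k(x,x,t)\ \le\ 16\,\sup_{L>0}\frac{Q_L\big(x,\frac{\kappa}{L^2}\big)}{L}\,e^{-\kappa t/(4L^2)} .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

For $\lambda=1/(256L^2)$ we have $2\eta\lambda=1/(96L^2)$. Hence by \eqref{expT}
\begin{equation}\label{sandwich}
Q_L\Big(x,\frac1{256L^2}\Big)\ \le\ \sum_z\omega_L(z)^2\,e^{T_L(z)/(64L^2)}\ \le\ Q_L\Big(x,\frac1{128L^2}\Big).
\end{equation}
For $x\notin\Omega_L$ all three terms equal one. Now \eqref{master} with $\kappa=1/256$ gives
$$
\tfrac1{326}\,\Phi(x,384\,t)\le k(x,x,t)\le16\,\Phi(x,t/16).
$$
Since $\Phi$ is non-increasing in $t$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{symm}}

Let $x\in\Omega_L$ and $r=|x|$. We use the notation introduced before Theorem~\ref{symm} and write $g=g_0$. If $a>0$, then $\Omega$ consists of the points $y$ with $|y|<\rho$ which lie beyond the point $z_-$ of the path $[o,x]$ with $|z_-|=a$. If $a=0$, then $\Omega=\{|y|<\rho\}$ and there is no point $z_-$. If $\rho<\infty$, the remaining boundary points form a set $Z$ of $g(\rho)/g(a)$ points with $|z|=\rho$. If $\rho=\infty$, then $Z$ is empty and all terms below which refer to it are absent.

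Let $s=a$ or $s=r_l\in(a,r)$. We denote by $\phi_{s,\lambda}$ the solution of $-(g\phi')'=\lambda g\phi$ on $(s,\rho)$ with $\phi(\rho)=1$ and $\phi(s)=0$. For $s=0$ the last condition is replaced by $\phi'(0)=0$. Functions on $(s,\rho)$ lift to radial functions on a subtree of $\Omega$. So by Lemma~\ref{gap} the spectrum of this problem lies above $1/(64L^2)$, and $\phi_{s,\lambda}$ is well defined. Note that $\phi_{s,0}(r)=p(s)$.

The next lemma is a version of the partial wave decomposition of \cite{Ca,NS}, on which \cite{FK} is based as well.

\begin{lemma}\label{waves}
For $\lambda$ as in \eqref{range},
$$
\sum_{z\in Z}h_{z,\lambda}(x)^2=\frac1{g(\rho)}\Big(g(a)\,\phi_{a,\lambda}(r)^2+\sum_{a<r_l<r}(b_l-1)\,g(r_l)\,\phi_{r_l,\lambda}(r)^2\Big).
$$
\end{lemma}

\begin{proof}
For $a<r_l<r$ let $v_l$ be the vertex of generation $l$ on $[o,x]$. Let $Z_l^*$ be the set of points of $Z$ beyond $v_l$, and let $Z_l$ be the set of those in the forward branch at $v_l$ which contains $x$. The vectors $1_Z$ and $\xi_l:=b_l1_{Z_l}-1_{Z_l^*}$ are orthogonal, and
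$$
\|1_Z\|_{\ell_2}^2=\frac{g(\rho)}{g(a)}\,,\qquad\|\xi_l\|_{\ell_2}^2=b_l(b_l-1)\,\#Z_l=\frac{(b_l-1)\,g(\rho)}{g(r_l)}\,.
$$
They span the functions on $Z$ which are constant on each set $Z_l^*\setminus Z_l$ and on the set of points of $Z$ beyond $x$. By symmetry $z\mapsto h_{z,\lambda}(x)$ is such a function.

We have $(P_\lambda1_Z)(y)=\phi_{a,\lambda}(|y|)$. The function $P_\lambda\xi_l$ equals $(b_l-1)\phi_{r_l,\lambda}(|y|)$ on the branch at $v_l$ containing $x$, equals $-\phi_{r_l,\lambda}(|y|)$ on the other $b_l-1$ forward branches, and vanishes elsewhere. Indeed, this function has the right boundary values and satisfies the Kirchhoff condition at $v_l$. The claim is now Parseval's identity.
\end{proof}

\begin{lemma}\label{explicit}
For $\lambda$ as in \eqref{range},
\begin{align}
e^{\lambda\Sigma_+/6}\ \le\ \frac{\phi_{s,\lambda}(r)}{p(s)}\ &\le\ e^{\eta\lambda(2\Sigma_++30L^2)}\qquad\text{if }\rho<\infty,\label{plus}\\
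e^{\lambda\Sigma_-/6}\ \le\ \frac{h_{z_-,\lambda}(x)}{1-p(a)}\ &\le\ e^{\eta\lambda(2\Sigma_-+30L^2)}\qquad\text{if }a>0 .\label{minus}
\end{align}
\end{lemma}

\begin{proof}
The radii $r_l$ divide $J$ into consecutive intervals $J_i$ of lengths $d_i<2L$. If $j\le i$, the value of $g$ on $J_j$ is at most $2^{j-i}$ times its value on $J_i$. Choose $m$ with $r\in\overline{J_m}$. Then $\sum_{i\ge m}d_i^2\le\Sigma_++5L^2$ and $\sum_{i\le m}d_i^2\le\Sigma_-+5L^2$. From $2d_id_j\le d_i^2+d_j^2$ we get, if $\rho<\infty$,
\begin{equation}\label{sumplus}
\int_r^\rho\frac1{g(y)}\int_a^yg(\sigma)\,d\sigma\,dy\le\sum_{i\ge m}\sum_{j\le i}2^{j-i}d_id_j\le2\sum_{i\ge m}d_i^2+4L^2\le2\Sigma_++14L^2 .
\end{equation}
In the same way, for $\rho\le\infty$,
\begin{equation}\label{summinus}
\int_a^rg(y)R(y,\rho)\,dy\le\sum_{i\le m}\sum_{j\ge i}2^{i-j}d_id_j\le2\Sigma_-+14L^2,\qquad g(y)R(y,\rho)\le4L\quad\text{on }J.
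\end{equation}

We prove \eqref{plus}. The proof of Lemma~\ref{time} applies to the interval $(s,\rho)$ with the measure $g\,dy$. The only change is a factor $g(y)$ on the left side of \eqref{green}. It shows that $\phi_{s,\lambda}(r)/p(s)$ lies between $e^{\lambda T}$ and $e^{\eta\lambda T}$, where
$$
T=\int_r^\rho\frac1{\phi_{s,0}(y)^2g(y)}\int_s^y\phi_{s,0}(\sigma)^2g(\sigma)\,d\sigma\,dy .
$$
Since $\phi_{s,0}$ is non-decreasing, \eqref{sumplus} gives $T\le2\Sigma_++14L^2$. On an interval $(r_l,r_{l+1})\subset(r,\rho)$ the weight $g$ is constant and $\phi_{s,0}$ is linear and non-negative. So $\phi_{s,0}(\sigma)/\phi_{s,0}(y)\ge(\sigma-r_l)/(y-r_l)$ for $r_l<\sigma<y<r_{l+1}$. This interval therefore contributes at least $\int_0^{\ell_l}(y/3)\,dy=\ell_l^2/6$ to $T$, and $T\ge\Sigma_+/6$.

For \eqref{minus} write $R(y)=R(y,\rho)$. The second bound in \eqref{summinus} reads $R\le-4LR'$. Hence $\int_r^\rho R\,dy\le4LR(r)$ and
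\begin{equation}\label{tail}
\int_r^\rho R^2g\,dy\le16L^2R(r).
\end{equation}
In particular the radial function $R(|\cdot|)/R(a)$ belongs to $H^1(\Omega)$, also for $\rho=\infty$, and so it equals $h_{z_-}$. Thus $\omega_L(z_-)=1-p(a)$, and by Lemma~\ref{time}
$$
T_L(z_-)=\int_a^r\frac1{R(y)^2g(y)}\int_y^\rho R(\sigma)^2g(\sigma)\,d\sigma\,dy .
$$
The bound $T_L(z_-)\ge\Sigma_-/6$ follows as before, with the direction reversed. Since $(1/R)'=1/(R^2g)$, Fubini's theorem together with \eqref{summinus} and \eqref{tail} gives
$$
T_L(z_-)\le\int_a^rRg\,d\sigma+\frac1{R(r)}\int_r^\rho R^2g\,d\sigma\le2\Sigma_-+30L^2 .
$$
Now \eqref{minus} follows from \eqref{expT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symm}]
For $\lambda=1/(128L^2)$ we have $\lambda/3\ge1/(400L^2)$. For $\lambda=1/(2000L^2)$ we have $\eta\lambda=1/(1936L^2)$, so that $4\eta\lambda\le1/(400L^2)$ and $e^{60\eta\lambda L^2}\le2$. Lemmas~\ref{waves} and \ref{explicit} therefore give
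$$
\tfrac12\,Q_L\Big(x,\frac1{2000L^2}\Big)\ \le\ L\,B(r,L)\ \le\ Q_L\Big(x,\frac1{128L^2}\Big).
$$
This also holds for $x\notin\Omega_L$. It remains to apply \eqref{master} with $\kappa=1/2000$.
\end{proof}

\begin{remark}\label{needT}
There are no absolute constants $c,C>0$ such that
$$
k(x,x,t)\le C\sup_{L>0}L^{-1}\sum_z\omega_L(z)^2\,e^{-ct/L^2}
$$
on all trees. To see this, take the symmetric tree with $b_1=\dots=b_N=2$, $\ell_l^2=1/(N-l)$ for $l<N$, and $\ell_N=\infty$. At $x=o$ the sum equals $2^{-n(L)}$, and $N-n(L)\le1/(4L^2)$. So for $t=1/c$ the right side is at most $C2^{-N}$. On the other hand, Theorem~\ref{symm} and \eqref{root} with $L=1$ give $k(o,o,1/c)\ge\frac1{400}e^{-6/c}\,2^{-N}N^{1/400}$. This is a contradiction for large $N$.
\end{remark}

\subsection{Proof of Theorem \ref{doub}}

We again write $g=g_0$, and we put
$$
\Psi(r,L):=\frac{W(r,r+L)}{L\,g(r+L)} .
$$
In the proof of the theorem all implied constants depend only on $C_0$. For any $0<r<\rho$ the function $p$ from \eqref{p} is non-increasing. By \eqref{jumps} and the monotonicity of $g$,
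\begin{equation}\label{Wbounds}
g(r)\ \ge\ W(r,\rho)\ \ge\ g(r/2)\,p(r/2)^2\ \ge\ g(r/2)\Big(\frac{r/2}{\rho-r/2}\Big)^2 .
\end{equation}

\begin{lemma}\label{BPsi}
Under \eqref{doubling} one has $B(r,L)\simeq\Psi(r,L)$ for all $r\ge0$ and $L>0$.
\end{lemma}

\begin{proof}
An interval $[s,2s)$ contains at most $N:=\log_2C_0$ of the radii $r_l$. The upper half of any compact subinterval of $J$ is thus divided into at most $N+1$ intervals of length less than $2L$. Hence $\rho-a\le KL$ with $K=4(N+1)$. In particular $\Sigma_\pm\le2KL^2$, and the exponentials in $B(r,L)$ are comparable to one.

Let $r\le L/2$. Then $a=0$, so $B(r,L)\simeq W(r,\rho)/(L\,g(\rho))$. Both $\rho$ and $r+L$ lie in $[L,KL]$. For $\sigma$ in this interval we have $g(\sigma)\simeq g(L)$ and $R(L,\sigma)\le KL/g(L)\le2K\,R(L/2,L)$. Consequently $R(s,\sigma)\simeq R(s,L)$ for all $s\le r$, and the claim follows.

Let $r>L/2$. Then $\Psi(r,L)\simeq1/L$ by \eqref{Wbounds} and \eqref{doubling}. We have $B(r,L)\lesssim1/L$ by \eqref{jumps}, and it remains to prove the reverse bound. It is trivial if $|r-r_l|\ge L$ for all $l$. If $a=0$, then $\rho\le2Kr$, so $W(r,\rho)\gtrsim g(\rho)$ by \eqref{Wbounds} and \eqref{doubling}. If $a>0$, then $a\ge L$ and $g(\rho)\le g((K+1)a)\lesssim g(a)$. In this case $L\,B(r,L)\gtrsim(1-p(a))^2+p(a)^2\ge1/2$.
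\end{proof}

\begin{proof}[Proof of Theorem \ref{doub}]
The function $\Psi(r,L)$ is decreasing in $L$. Moreover $g(r+2L)\le C_0\,g(r+L)$ and $R(s,r+2L)\le2R(s,r+L)$ for $s\le r$, so that $\Psi(r,L)\le8C_0\,\Psi(r,2L)$. For each fixed $c>0$ it follows that $\sup_L\Psi(r,L)\,e^{-ct/L^2}\simeq\Psi(r,\sqrt t)$. We conclude by Theorem~\ref{symm} and Lemma~\ref{BPsi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
Condition \eqref{doubling} holds, and the constants may now depend on $\Gamma$. Put $r=|x|$, $L=\sqrt t$ and $W=W(r,r+L)$, and let $p$ be given by \eqref{p} with $\rho=r+L$. If $r\le1$, then $W\simeq1$ and $g(r+L)\simeq(1+L)^{d-1}$, which gives the claim. Let $r\ge1$. If $L\le\la x\ra$, then $\Psi(r,L)\simeq1/L$ by \eqref{Wbounds}.

If $L\ge\la x\ra$, then $k(x,x,t)\simeq t^{-d/2}\,W$. By \eqref{Wbounds} we have $W\gtrsim1+r^{d-1}p(r/2)^2$. Since $R(r/2,r)\simeq r^{2-d}$ and $R(r,r+L)$ is comparable to $L^{2-d}$, $\log(1+L/\la x\ra)$ or $r^{2-d}$ for $d<2$, $d=2$ or $d>2$, respectively, this gives the three lower bounds.

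For $d>2$ the upper bound is $W\le g(r)$. For $d<2$ we have $p(r_l)\le R(0,r)/R(r,r+L)\lesssim(r/L)^{2-d}$, and we use \eqref{jumps}. For $d=2$ we have
$$
p(r_l)\lesssim\frac{\log\big((1+r)/(1+r_l)\big)}{\log(1+L/\la x\ra)} .
$$
By \eqref{jumps} the terms with $2^{-j-1}<(1+r_l)/(1+r)\le2^{-j}$ have total weight $\sum(b_l-1)g(r_l)\lesssim2^{-j}\la x\ra$. Since $\sum_j(j+1)^22^{-j}<\infty$, the upper bound follows.
\end{proof}

\section{Applications: spectral dimension and eigenvalue estimates}\label{sec:appl}

\subsection{The spectral dimension}

Although $T_L$ is needed for uniform bounds, it does not affect polynomial decay exponents. These are governed by the collision probability $Q_L:=Q_L(x,0)=\sum_z\omega_L(z)^2$ of the harmonic measure.

\begin{theorem}\label{specdim}
There are absolute constants $c,C>0$ such that for every tree $\Gamma$ and all $x\in\Gamma$, $t>0$ and $0<\epsilon<1$
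$$
c\,t^{-1/2}\,Q_{\sqrt t}\ \le\ k(x,x,t)\ \le\ C\,\sup_{L>0}\,L^{-1}Q_L^{1-\epsilon}\,e^{-c\epsilon t/L^2} .
$$
If the limit $\delta:=\lim_{L\to\infty}\log(1/Q_L)/\log L$ exists in $[0,\infty]$, then
$$
\lim_{t\to\infty}\frac{-2\log k(x,x,t)}{\log t}=1+\delta .
$$
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{main} by choosing $L=\sqrt t$. By Proposition~\ref{key} and \eqref{trivial}, the right side of \eqref{sandwich} is at most $326(1+2\sqrt6)\le2000$. So \eqref{expT} and H\"older's inequality give
$$
Q_L\Big(x,\frac\epsilon{256L^2}\Big)\le\sum_z\omega_L(z)^2\,e^{\epsilon T_L(z)/(64L^2)}\le2000^\epsilon\,Q_L^{1-\epsilon} .
$$
Now \eqref{master} with $\kappa=\epsilon/256$ yields the upper bound. Suppose that $Q_L\le L^{-\delta'}$ for large $L$, where $\delta'\ge0$. Since $Q_L$ is bounded, the supremum is then $O(t^{-(1+(1-\epsilon)\delta')/2})$ as $t\to\infty$. The last assertion follows on letting $\epsilon\to0$ and $\delta'\to\delta$.
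\end{proof}

On non-symmetric trees harmonic measure can be concentrated on a small part of the boundary, as it is on Galton--Watson trees \cite{LPP}. By Theorem~\ref{specdim} this slows down the decay of the heat kernel.

\begin{example}
Let $1<q<2$ and $0<\alpha\le\beta$. Consider the binary tree in which every vertex of generation $j\ge0$ has two forward edges, of lengths $\alpha q^j$ and $\beta q^j$. For fixed $q$ all these trees are bi-Lipschitz equivalent, and $g_0(r)\simeq(1+r)^{d-1}$ with $d=1+\log2/\log q$. Put
$$
F(w):=\Big(\frac1{\alpha+qw}+\frac1{\beta+qw}\Big)^{-1},\qquad\nu(w):=\frac{(\alpha+qw)^2+(\beta+qw)^2}{(\alpha+\beta+2qw)^2}\,.
$$
The function $F$ is increasing and concave on $[0,\infty)$, with $F(0)>0$ and $F(w)/w\to q/2<1$. So its iterates $F^m$ converge to a unique fixed point $w_*$, uniformly on bounded sets.

Take $x=o$ and $L$ large, and let $n$ be the largest integer with $\beta q^{n-1}<2L$. The parts of $\Omega$ beyond the vertices of generation $n$ are mutually isometric and have a bounded number of boundary points. Their effective resistance to the boundary is $q^nw_0$ with $w_0\le\beta/2$. By the series and parallel laws, the corresponding resistance in generation $n-m$ is $q^{n-m}F^m(w_0)$. Now $\omega_L(z)$ is the current through $z$ when a unit current flows from $o$ to $\partial\Omega$. In generation $n-m-1$ this current splits into two fractions whose squares sum to $\nu(F^m(w_0))$. Hence $Q_L\simeq\prod_{m<n}\nu(F^m(w_0))$, and Theorem~\ref{specdim} gives
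$$
\lim_{t\to\infty}\frac{-2\log k(o,o,t)}{\log t}=1+\frac{\log(1/\nu(w_*))}{\log q}\,.
$$
This equals $d$ if $\alpha=\beta$ and is strictly smaller otherwise. So the upper bound in \eqref{fk} fails for $\alpha<\beta$, although $g_0$ satisfies \eqref{doubling}.
\end{example}

\subsection{Eigenvalue estimates}

For a potential $V\ge0$ and $\gamma>0$, Lieb's inequality \cite{L}, in the form \cite[(6.3)]{FK}, states that
\begin{equation}\label{lieb}
\tr(H-V)_-^\gamma\le C_\gamma\int_\Gamma\int_0^\infty k(x,x,t)\,t^{-1-\gamma}\,(tV(x)-1)_+\,dt\,dx .
\end{equation}
Our bounds can be inserted here. We record the result in a case where \eqref{fk} is not sharp.

\begin{theorem}
Let $\Gamma$ be a symmetric tree with global dimension $1<d<2$, and let $\gamma>1/2$. Then there is a constant $C$ such that for all $V\ge0$
\begin{align*}
\tr(H-V)_-^\gamma\ \le\ &C\int_{V\la x\ra^2\ge1}V^{\gamma+\frac12}\,dx\\
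&+C\int_{V\la x\ra^2<1}V^{\gamma+\frac d2}\Big(1+\la x\ra^{d-1}\big(V\la x\ra^2\big)^{2-d}\Big)\,dx .
\end{align*}
\end{theorem}

In \cite[Thm.~6.1]{FK} the weight in the second integral is $g_0(|x|)\simeq\la x\ra^{d-1}$. The weight above is never larger, up to a constant, and it is much smaller where $|x|$ is large and $V\la x\ra^2$ is small.

\begin{proof}
The inner integral in \eqref{lieb} is at most $V\int_{1/V}^\infty t^{-\gamma}\,k(x,x,t)\,dt$. Where $V\la x\ra^2\ge1$ we use $k(x,x,t)\lesssim t^{-1/2}$. Elsewhere $t\ge1/V>\la x\ra^2$, and we use $k(x,x,t)\lesssim t^{-d/2}+\la x\ra^{3-d}\,t^{d/2-2}$. Both bounds follow from Corollary~\ref{dim}, and the integrals converge because $\gamma>1/2$.
\end{proof}

\end{document}
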